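\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[A second periodic orbit]{A second periodic orbit for Hamiltonian diffeomorphisms of monotone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Hamiltonian diffeomorphism of a monotone toric manifold or of a Fano threefold has at least two periodic orbits, with no nondegeneracy assumption. This follows from general obstructions, expressed in quantum cohomology, to the existence of a Hamiltonian diffeomorphism with a single periodic orbit on a closed monotone symplectic manifold. The proof combines the Ljusternik--Schnirelman inequality for spectral invariants with quantum Steenrod operations at all primes and Minkowski's discriminant theorem.
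\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the least number of periodic orbits of a Hamiltonian diffeomorphism $\varphi$ of a closed symplectic manifold $(M^{2n},\omega)$. The degenerate Arnol'd conjecture \cite{Ar} predicted at least $n+1$ fixed points. This bound holds for $\C P^n$ by Fortune \cite{Fo}, and for symplectically aspherical manifolds by Floer \cite{Fl} and Hofer \cite{Ho}. It is now known to fail in general. The quadric threefold has a Hamiltonian diffeomorphism with three fixed points \cite{OAI}, and $S^2\times S^2$ has one with two \cite{Ji}; see \cite{BK,X} for further examples.

It is therefore natural to count periodic orbits instead. Here even the weakest nontrivial statement appears to be open. It is the discrete counterpart of the question whether a Reeb flow on the standard sphere must have two closed orbits (cf.\ \cite{CGG2}).

\begin{conj}\label{conj}
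Every Hamiltonian diffeomorphism of a closed symplectic manifold of positive dimension has at least two periodic orbits.
\end{conj}

There are two known routes to this statement. The first is the Conley conjecture, which gives infinitely many orbits on many manifolds \cite{Hi,Gin,GG3}, but is false for toric manifolds. The second is the quantum cup-length estimate of Floer \cite{Fl}, Givental \cite{Gi} and Schwarz \cite{Sc}. On a monotone toric manifold it gives as many fixed points as the minimal Chern number. When this number is one, as for $\C P^1\times\C P^2$, the critical points that it detects could all be recappings of one orbit. Shelukhin's theorem on the Hofer--Zehnder conjecture \cite{Sh1} does not exclude this either, since one degenerate orbit might carry exactly the homology of $M$. We rule out this possibility for a large class of monotone manifolds.

\begin{thm}\label{thm:ex}
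Conjecture~\ref{conj} is true for all monotone toric manifolds, and for all Fano threefolds with an anticanonical K\"ahler form.
\end{thm}

This is a special case of the following result.

\begin{thm}\label{thm:main}
Let $(M^{2n},\omega)$ be closed and monotone. Assume that $n$ is odd or that $H^*(M;\Z)$ is torsion free. Then Conjecture~\ref{conj} is true for $M$ in each of the following cases:
\begin{enumerate}
\item[(a)] the ring $H^{ev}(M;\Q)$ is generated by $H^2(M;\Q)$;
\item[(b)] the even quantum cohomology of $M$ is generically semisimple.
\end{enumerate}
\end{thm}

We do not prove Conjecture~\ref{conj} for every monotone manifold. The cases left open are described in Section~\ref{sec:rem}.

\subsection{Notations and conventions}
From now on $M$ is closed and connected, $n\ge1$, and $M$ is \emph{monotone}: after rescaling, $\omega=c_1\ne0$ on $\pi_2(M)$. Let $N$ be the minimal Chern number, and let $\Gamma$ be the image of $\pi_2(M)$ in $H_2(M;\Z)/\mathrm{torsion}$. For a ring $R$ and $\rho\in\Hom(\Gamma,R^\times)$, the quantum cohomology is $H^*(M;R)[T^{\pm1}]$, where $\deg T=2$, with the product
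\[
a*b=\sum_{A\in\Gamma}(a*b)_A\,\rho(A)\,T^{c_1(A)}.
\]
Put $V=H^{ev}(M;R)$. Setting $T=1$ makes $V$ a commutative algebra $A_\rho(R)$. \emph{Generic semisimplicity} means that $A_\rho(\C)$ is semisimple for some $\rho$. This is a Zariski open condition, so we may then take $\rho$ with values in $\Q^\times$.

Let $g:V\to V$ be multiplication by $j$ on $H^{2j}$. For every $d$ we identify $V$ with the degree $2d$ part of $V[T^{\pm1}]$ by $a\mapsto T^{d-g}a$. In particular $A_\rho(R)$ is the part of degree zero, and
\begin{equation}\label{e:der}
\partial_T=d-g\quad\text{as a map from degree $2d$ to degree $2d-2$}.
\end{equation}
Quantum multiplications are self-adjoint for the pairing $\int_Ma*b=\int_Ma\cup b$, while $g-n/2$ is skew-adjoint.

Let $C$ be the operator $c_1*$ on $A_\rho(R)$. Suppose that $R$ is a field and $C$ is semisimple. Over the algebraic closure let $V_\lambda$ be the eigenspaces of $C$ and $e_\lambda$ the projections onto them. We set
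\[
\bar g=\sum_\lambda e_\lambda\, g\, e_\lambda .
\]
The $e_\lambda$ are self-adjoint, so $\bar g-n/2$ is skew-adjoint on each $V_\lambda$. If $R=\Q$, then $\bar g$ is defined over $\Q$, and its formation commutes with reduction modulo all large primes.

\subsection{Main results}
Our first obstruction is obtained from large primes.

\begin{thm}\label{thm:large}
Suppose that $M$ has a Hamiltonian diffeomorphism with exactly one periodic orbit. Then $N=1$, and for every $\rho\in\Hom(\Gamma,\Q^\times)$ the following hold in $A_\rho(\Q)$.
\begin{enumerate}
\item[(i)] The operator $C$ is semisimple.
\item[(ii)] The operator $\bar g$ is diagonalizable, with eigenvalues in $\{0,1,\dots,n\}$.
\item[(iii)] For $D\in H^2(M;\Q)$ and every $d$, the operator $D*$ preserves $\bigoplus_{j\le d}\ker(\bar g-j)$.
\end{enumerate}
\end{thm}

A skew-adjoint operator in odd dimension is singular. So $n/2$ is an eigenvalue of $\bar g$ whenever some $V_\lambda$ has odd dimension, and we obtain the following.

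\begin{cor}\label{cor}
Conjecture~\ref{conj} is true for $M$ if $N\ge2$, or if $C$ is not semisimple for some rational $\rho$, or if $n$ is odd and $C$ has an eigenvalue of odd multiplicity for some rational $\rho$.
\end{cor}

The second obstruction uses all primes.

\begin{thm}\label{thm:all}
Suppose that $M$ has a Hamiltonian diffeomorphism with exactly one periodic orbit, and that its even quantum cohomology is generically semisimple. Then $n$ is even and $H^*(M;\Z)$ has torsion.
\end{thm}

\begin{example}
For the monotone $\C P^1\times\C P^2$ and $\rho=1$, the eigenvalues of $C$ are the six distinct numbers $\pm2+3\zeta$ with $\zeta^3=1$. Hence Corollary~\ref{cor} applies. The monotone $\C P^2\times\C P^4$ satisfies all the conclusions of Theorem~\ref{thm:large}, and for it Theorem~\ref{thm:all} is needed.
\end{example}

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects the known results on Floer cohomology and quantum Steenrod operations that we use. In Section~\ref{sec:spec} we describe the spectral invariants of a map with one periodic orbit by lattices in quantum cohomology. Theorems~\ref{thm:large} and \ref{thm:all} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:ex} and \ref{thm:main} in Section~\ref{sec:last}.

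\section{Preliminaries}\label{sec:pre}

\subsection{Floer cohomology}
Let $\psi$ be a Hamiltonian diffeomorphism with finitely many fixed points, together with a Hamiltonian generating it. We work over a field $\F$, and choose signs so that the Floer differential increases the action and $T$ raises it by one. If $N>1$, this means extending scalars from the usual Novikov ring $\F[T^{\pm N}]$. We identify $HF(\psi)$ with quantum cohomology by the PSS isomorphism. Let $HF_{\ge s}(\psi)$ be the cohomology of the part of the complex with action at least $s$, defined by means of a small nondegenerate perturbation. The spectral invariant of a class $b\neq0$ is
\[
v_\psi(b)=\sup\{s: b\text{ is in the image of }HF_{\ge s}(\psi)\},
\]
and $v_\psi(0)=+\infty$. We use three facts.

\begin{enumerate}
\item[(F1)] \emph{Ljusternik--Schnirelman inequality} (\cite{Sc}, \cite[Proposition 6.2]{GG1}). For $b\ne0$ the number $v_\psi(b)$ belongs to the action spectrum, and $v_\psi(a*b)>v_\psi(b)$ for all $a\in H^{>0}(M;\F)$.
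\item[(F2)] \emph{Local Floer cohomology} (\cite{GG2,Sh1}). The local Floer cohomology of a capped orbit $\bar x$ is computed by a finite free complex over $\Z$. It is supported in degrees $[\delta(\bar x),\delta(\bar x)+2n]$. Here $\delta$ is the mean index up to sign, so that $\delta(\bar x^k)=k\delta(\bar x)$. If all iterates of $x$ are isolated, the dimensions of their local cohomologies over $\F$ are bounded.
\item[(F3)] \emph{Smith inequality} (\cite{Sh1}). Let $\F=\F_p$ and $\rho=1$, and suppose that $\psi^p$ has finitely many fixed points. The total length $\beta$ of the finite bars of the Floer barcode, counted modulo recapping, satisfies $\beta(\psi^p)\ge p\,\beta(\psi)$.
\end{enumerate}
The character $\rho$ only weights curves by units. It affects neither the proof of (F1) nor the local cohomology.

\subsection{Quantum Steenrod operations}\label{sec:st}
Let $R=\F_p$ and $\rho\in\Hom(\Gamma,\F_p^\times)$; note that $\rho^p=\rho$. For odd $p$ we have $H^*(B\Z/p;\F_p)=\F_p[u,\theta]/(\theta^2)$ with $\deg u=2$ and $\deg\theta=1$. In this case we reduce modulo $\theta$ and keep the even degrees. For $p=2$ the ring is $\F_2[u]$ with $\deg u=1$. We use $p=2$ only when $H^{odd}(M;\F_2)=0$.

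Seidel and Wilkins \cite{SW} associate with each $a\in V[T^{\pm1}]$ an $\F_p[T^{\pm1},u]$-linear endomorphism $\Sigma_a$ of $V[T^{\pm1},u]$, of degree $p\deg a$. The quantum Steenrod power is $\St(a)=\Sigma_a(1)$. They prove the following properties.
\begin{enumerate}
\item[(S1)] The map $a\mapsto\Sigma_a$ is a ring homomorphism, and $\Sigma_{Ta}=T^p\Sigma_a$. In particular $\Sigma_a\St(b)=\St(a*b)$.
\item[(S2)] Modulo $u$, the operator $\Sigma_a$ is quantum multiplication by $a^{*p}$.
\item[(S3)] For $a\in V$, the operator $\Sigma_a$ preserves $V[T,u]$. Modulo $T$ it is the cup product with the classical total Steenrod power of $a$.
\item[(S4)] For odd $p$, every $\Sigma_a$ commutes with the quantum connection $\nabla=uT\partial_T+c_1*$.
\end{enumerate}
For homogeneous $a$, the classical power in (S3) is a nonzero monomial in $u$ times $a$, plus terms of higher degree in $H^*(M)$. Hence $\St$ is injective. For odd $p$, the classical power of $c_1$ is $c_1^p-u^{p-1}c_1$.

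Let $\cO$ be the ring obtained from $\F_p[T,u]$ by inverting all homogeneous polynomials not divisible by $T$. Let $a_0=1,a_1,\dots,a_m$ be a homogeneous basis of $V$. By (S3), the elements $\St(a_j)$ form an $\cO$-basis of $V\otimes\cO$, and
\begin{equation}\label{e:c1}
c_1=\sum_j f_j\St(a_j)\quad\text{with } f_j\in\cO\text{ and } f_0\in T\cO .
\end{equation}

For odd $p$ put
\[
c=T^{-1}c_1,\qquad \cD=T^{-1}\nabla=u\partial_T+c*.
\]
The operator $\cD$ has degree zero. Since $[\cD,T]=u$, its power $\cD^p$ is $\F_p[T^{\pm1},u]$-linear. The next lemma is the relation between $p$-curvature and Steenrod operations put forward by Lee \cite{Le}; see also \cite{Ch,PS}. We include a proof of the case that we need.

\begin{lem}\label{lem:curv}
For odd $p$ we have $\cD^p=\Sigma_c$.
\end{lem}

\begin{proof}
We have $T^p\cD^p=\prod_{j=0}^{p-1}(\nabla-ju)=\nabla^p-u^{p-1}\nabla$. Thus $Z=T^p\cD^p-\Sigma_{c_1}$ is a linear endomorphism of $V[T,u]$ of degree $2p$. It commutes with $\nabla$ and with all $\Sigma_a$. It vanishes modulo $T$ by (S3), and modulo $u$ by (S2).

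Suppose that $Z=T^jZ_j+O(T^{j+1})$ with $0<j<p$. Then $[\nabla,Z]=0$ gives $juZ_j+[c_1\cup,Z_j]=0$. Since $c_1\cup$ is nilpotent, $Z_j=0$. Hence $T^p$ divides $Z$. For degree reasons $Z(1)$ is then a scalar multiple of $T^p\cdot1$, and reduction modulo $u$ shows that $Z(1)=0$. Therefore $Z\St(a_j)=\Sigma_{a_j}Z(1)=0$ for all $j$, and $Z=0$.
\end{proof}

\subsection{Equivariant Floer cohomology}
Rotation of loops defines the $\Z/p$-equivariant Floer cohomology $HF^{eq}(\psi^p)$, with filtered and local versions. By monotonicity and the action estimates, all structure maps are polynomial in $u$, and we use polynomial coefficients. The following results are due to Seidel \cite{Se}, Shelukhin and Zhao \cite{SZ} and Shelukhin \cite{Sh1}. The compatibility with $\St$ is proved in \cite{Wi,Sh2,CGG1} for $p=2$, and in \cite{BSWX} for all primes.
\begin{enumerate}
\item[(E1)] There is a spectral sequence from $H^*(\Z/p;HF_{\ge s}(\psi^p))$ to $HF^{eq}_{\ge s}(\psi^p)$, natural in $s$. The equivariant PSS map identifies $HF^{eq}(\psi^p)$ with $H^*(M;\F_p)[T^{\pm1}]\otimes H^*(B\Z/p;\F_p)$, and it lifts the ordinary PSS map.
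\item[(E2)] The equivariant pants product gives maps $HF_{\ge s}(\psi)\to HF^{eq}_{\ge ps}(\psi^p)$, which correspond to the quantum Steenrod power under the PSS maps. They induce maps from the local cohomology of each $\bar x$ to the equivariant local cohomology of $\bar x^p$. After $u$ is inverted, these local maps send a basis over $\F_p$ to a basis over $H^*(B\Z/p;\F_p)[u^{-1}]$.
\end{enumerate}
These constructions respect the homology classes of curves. Since $\rho^p=\rho$, they hold with the weights $\rho$.

\section{Spectral invariants and lattices}\label{sec:spec}

In this section and the next, $\varphi$ has exactly one periodic orbit. Let $\psi$ be the iterate of $\varphi$ by the period of this orbit. The fixed points of every $\psi^k$, $k\geq1$, are the points of the orbit. Their trajectories are time shifts of one loop, which is contractible because $HF(\psi)\neq0$. We cap them all by the same disk. They then have the same action and the same value of $\delta$, and we normalize the Hamiltonian so that this action is zero. All actions for $\psi^k$ are now integers.

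Let $L_k(\F)$ be the sum of the local Floer cohomologies of $\psi^k$ at action zero. By (F2) it is supported in degrees $[k\delta,k\delta+2n]$, and its dimension is bounded in $k$.

\begin{lem}\label{lem:free}
For every prime $p$, every $\rho\in\Hom(\Gamma,\F_p^\times)$ and every $k\ge1$, the graded $\F_p[T]$-module $HF_{\ge0}(\psi^k)$ is free, and its reduction modulo $T$ is $L_k(\F_p)$. In particular
\begin{equation}\label{e:dim}
\dim L_k(\F_p)=\dim H^*(M;\F_p).
\end{equation}
\end{lem}

\begin{proof}
The module is finitely generated, and inverting $T$ gives quantum cohomology. There is a long exact sequence
\[
\cdots\to HF^{*-2}_{\ge0}(\psi^k)\xrightarrow{\,T\,}HF^*_{\ge0}(\psi^k)\to L_k^*(\F_p)\to HF^{*-1}_{\ge0}(\psi^k)\to\cdots .
\]
Hence the module is free exactly when \eqref{e:dim} holds. This condition does not involve $\rho$, so we may take $\rho=1$.

The finite bars of length $b$ correspond to the summands $\F_p[T]/(T^b)$. Such a summand contributes two classes to $L_k(\F_p)$, whose degrees differ by $2b-1$. Thus $b\le n$, and $\beta(\psi^k)$ is bounded in $k$. By (F3), $\beta(\psi^{p^jk})\ge p^j\beta(\psi^k)$ for all $j$. It follows that $\beta(\psi^k)=0$.
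\end{proof}

The even part of $HF_{\ge0}(\psi^k)$ is therefore the lattice
\[
\Lambda_k=\{b\in V[T^{\pm1}]: v_{\psi^k}(b)\ge0\}.
\]
It has a homogeneous basis with degrees in $[k\delta,k\delta+2n]$. This basis may be chosen over the usual Novikov ring, where all actions lie in $N\Z$. So (F1) gives
\begin{equation}\label{e:ls}
a*\Lambda_k\subset T^N\Lambda_k\subset T\Lambda_k\quad\text{for all $a\in V$ of positive degree}.
\end{equation}

\begin{lem}\label{lem:eq}
For each $k\geq1$ there is a graded free $\F_p[T,u]$-submodule $\cE\subset V[T^{\pm1},u]$ with the following properties.
\begin{enumerate}
\item[(1)] $\cE[T^{-1}]=V[T^{\pm1},u]$, and setting $u=0$ identifies $\cE/u\cE$ with $\Lambda_{pk}$.
\item[(2)] If $\{x_i\}$ is a homogeneous basis of $\Lambda_k$, then $\{\St(x_i)\}$ is an $\cO$-basis of $\cE_\cO=\cE\otimes\cO$.
\item[(3)] $\cE=\cE_\cO\cap V[T^{\pm1},u]$.
\end{enumerate}
\end{lem}

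\begin{proof}
By Lemma~\ref{lem:free}, $HF_{\ge0}(\psi^{pk})$ injects into $HF(\psi^{pk})$, on which $\Z/p$ acts trivially. So the first page of the spectral sequence in (E1) injects into that of the unfiltered spectral sequence. The latter degenerates by the equivariant PSS isomorphism, and hence so does the former. Thus $HF^{eq}_{\ge0}(\psi^{pk})$ is free over $\F_p[T]\otimes H^*(B\Z/p;\F_p)$, on lifts of a basis of $HF_{\ge0}(\psi^{pk})$. Let $\cE$ be this module, reduced as in Section~\ref{sec:st}. Inverting $T$ removes the action bound, which gives (1).

By (E2), the elements $\St(x_i)$ lie in $\cE$. As $T$ acts injectively, $\cE/T\cE$ is the equivariant local cohomology at action zero. By (E2) again, the $\St(x_i)$ give a basis of $(\cE/T\cE)[u^{-1}]$. Their determinant in a homogeneous basis of $\cE$ is therefore a unit of $\cO$, which gives (2). Finally, (3) follows from (1) and the equality $\cO\cap\F_p[T^{\pm1},u]=\F_p[T,u]$.
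\end{proof}

The next proposition is the main consequence of the Ljusternik--Schnirelman inequality. It says that on the lattice $\cE$ the quantum connection has no singularity at $T=0$.

\begin{prop}\label{prop:key}
For odd $p$ we have $\cD\cE\subset\cE$.
\end{prop}

\begin{proof}
Let $x\in\Lambda_k$. Since $\nabla1=c_1$, properties (S4) and (S1) together with \eqref{e:c1} give
\[
\nabla\St(x)=\Sigma_x(c_1)=f_0\St(x)+\sum_{j\ge1}f_j\St(a_j*x).
\]
Here $f_0\in T\cO$, and $a_j*x\in T\Lambda_k$ by \eqref{e:ls}. So $\nabla\St(x)\in T\cE_\cO$. Also $T\partial_T\cO\subset T\cO$. The Leibniz rule and Lemma~\ref{lem:eq}(2) now give $\nabla\cE_\cO\subset T\cE_\cO$. Thus $\cD$ preserves both $\cE_\cO$ and $V[T^{\pm1},u]$, and we conclude by Lemma~\ref{lem:eq}(3).
\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:large}}
The method of deducing properties of a connection in characteristic zero from its $p$-curvatures is due to Katz \cite{Ka}. It was applied to quantum connections by Chen \cite{Ch}.

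Fix $\rho\in\Hom(\Gamma,\Q^\times)$ and put $r=\dim H^{ev}(M;\Q)$. Let $p>(n+1)r$ be a prime such that $H^*(M;\Z)$ has no $p$-torsion and $\rho$ reduces to a character with values in $\F_p^\times$. Fix $k\ge1$, and let $\cE$ be as in Lemma~\ref{lem:eq}. Let $F_d\subset V$ be the degree $2d$ part of $\Lambda_{pk}$. This is an increasing filtration of $V$, and its jumps lie in the interval
\begin{equation}\label{e:win}
[\,pk\delta/2,\ pk\delta/2+n\,].
\end{equation}

\noindent\textbf{Step 1. The operator $C$ is semisimple modulo $p$.}
Let $2d$ be the largest degree of a basis element of $\cE$, and let $W$ be the part of $\cE$ of degree $2d$. By \eqref{e:win}, $\dim_{\F_p}W\le(n+1)r<p$. Moreover, $W$ generates $V[T^{\pm1},u]$ over $\F_p[T^{\pm1},u]$.

By Proposition~\ref{prop:key}, $\cD$ is an $\F_p$-linear endomorphism of $W$. The $p$-th power of its nilpotent part vanishes, so $f(\cD^p)|_W=0$ for some separable polynomial $f\in\F_p[X]$. Since $\cD^p$ is $\F_p[T^{\pm1},u]$-linear, $f(\cD^p)=0$ everywhere. By Lemma~\ref{lem:curv} and (S1) this says that $\Sigma_{f(c)}=0$. As $\St$ is injective, $f(c)=0$, and so $C$ is semisimple.

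If $N\ge2$, then \eqref{e:ls} gives $CF_d\subset F_{d-1}$. So $C$ is also nilpotent, and hence zero. This is false for large $p$, because $C(1)=c_1$ is not a torsion class. Therefore $N=1$.

\smallskip
\noindent\textbf{Step 2. The operator $\bar g$ modulo $p$.}
We claim that
\begin{gather}
(\bar g-d)F_d\subset F_{d-1}\quad\text{for all }d,\label{e:gr}\\
[\,\bar g,\ a^{*p}*\,]=0\quad\text{for all }a\in A_\rho(\F_p).\label{e:comm}
\end{gather}
Extend scalars to $\overline{\F}_p$. By Step 1, $\cE$ is the direct sum of the graded submodules $\cE^\lambda=\ker(\cD^p-\lambda^p)$. Since $\cD\equiv c*$ modulo $u$ and $C$ is semisimple,
\[
\cE^\lambda/u\cE^\lambda=\Lambda^\lambda:=\Lambda_{pk}\cap\ker(c*-\lambda),
\]
and $\cD-\lambda$ vanishes on this quotient. So $\partial=u^{-1}(\cD-\lambda)$ is a $u$-linear operator on $\cE^\lambda$ of degree $-2$.

For $y=y_0+uy_1+\cdots\in\cE^\lambda$ we have
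\[
\partial y\equiv\partial_Ty_0+(c*-\lambda)y_1\pmod u .
\]
The left side lies in $\Lambda^\lambda$ modulo $u$. Applying $e_\lambda$, we see that $\partial$ induces the operator $e_\lambda\partial_T$ on $\Lambda^\lambda$. In particular $e_\lambda\partial_T$ preserves $\Lambda^\lambda$. By \eqref{e:der}, this is \eqref{e:gr}.

By (S4), the operator $\Sigma_a$ preserves $\cE^\lambda[T^{-1}]$ and commutes with $\partial$. Reducing modulo $u$ and using (S2), we find that $a^{*p}*$ commutes with $e_\lambda\partial_T$. This is \eqref{e:comm}.

\smallskip
\noindent\textbf{Step 3. Passage to characteristic zero.}
If $C$ had a nonzero nilpotent part over $\Q$, it would have one modulo all large primes. So Step 1 proves (i).

Given $p$, choose $k\geq1$ and $l\in\Z$ with $|k\delta/2-l|<1/p$. By \eqref{e:win}, the jumps of $F$ lie in $\{pl,\dots,pl+n\}$. Hence \eqref{e:gr} gives
\[
\prod_{j=0}^n(\bar g-j)=0,\qquad F_{pl+d}=\bigoplus_{j=0}^{d}\ker(\bar g-j)\quad(0\le d\le n)
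\]
over $\F_p$. The first identity holds for all large $p$, so it holds over $\Q$. This proves (ii).

By \eqref{e:ls}, the operator $D*$ preserves each $F_d$ for every integral class $D$ of degree two. So the components of $D*$ that raise the eigenvalue of $\bar g$ vanish modulo all large primes, and hence over $\Q$. This proves (iii).\qed

\subsection{Proof of Theorem~\ref{thm:all}}
Choose a rational $\rho$ for which $A_\rho(\Q)$ is semisimple. Then $H^{odd}(M;\Q)=0$, by the following argument from \cite{HMT}. If $a\neq0$ is odd, there is an odd class $b$ with $\int_Ma*b\ne0$, and $a*b$ is a nonzero even class of square zero.

\smallskip
\noindent\textbf{Step 1. The local cohomology is concentrated in one degree.}
Fix a prime $p$ that is large enough for the preceding proof and for which $A_\rho(\F_p)$ is semisimple. Every element of this algebra is a $p$-th power. By \eqref{e:comm}, $\bar g$ commutes with all multiplications. It is thus the multiplication by $\bar g(1)$, and is self-adjoint. As $\bar g-n/2$ is skew-adjoint,
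\[
\bar g=n/2\quad\text{over }\F_p .
\]
By Theorem~\ref{thm:large}(ii) we get $n\equiv2j$ modulo $p$ for some $0\le j\le n$. Hence $n$ is even.

By \eqref{e:gr}, all jumps of the filtration $F$ are congruent modulo $p$. By \eqref{e:win} there is then only one jump. So $L_{pk}(\F_p)$ is concentrated in one degree for every $k\ge1$.

Assume now, for a contradiction, that $H^*(M;\Z)$ is torsion free. Then $H^*(M;\F)$ is even and has dimension $r$ for every field $\F$. The Morse inequality over $\Q$ gives $\dim L_{pk}(\Q)\ge r$, while \eqref{e:dim} gives $\dim L_{pk}(\F_\ell)=r$ for every prime $\ell$. By the universal coefficient theorem, $L_{pk}(\Z)$ is free. Therefore $L_{pk}(\F_\ell)$ is concentrated in one degree for \emph{every} prime $\ell$ and every $k$.

\smallskip
\noindent\textbf{Step 2. The algebra $A_1(\F_\ell)$ is reduced for every prime $\ell$.}
We now work over $\F_\ell$ with the trivial character, and apply Lemma~\ref{lem:eq} with the prime $\ell$ and the iterate $k=p$. By Step 1, each of $\Lambda_p$ and $\Lambda_{\ell p}$ has a basis in a single degree. The same is then true of $\cE$.

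Let $b\in A_1(\F_\ell)$ satisfy $b^{*\ell}=0$, and regard $b$ as a class of degree zero. The lattice $\Lambda_p$ consists of all elements of $V[T^{\pm1}]$ in degrees at least that of its basis, so $b*\Lambda_p\subset\Lambda_p$. By (S1) and Lemma~\ref{lem:eq}(2), $\Sigma_b$ preserves $\cE_\cO$. By Lemma~\ref{lem:eq}(3), it preserves $\cE$.

The operator $\Sigma_b$ has degree zero, and $\cE$ has a basis in a single degree. So the matrix of $\Sigma_b$ in this basis has constant entries. By (S2) this matrix vanishes modulo $u$. Thus $\Sigma_b=0$, and $b=0$ because $\St$ is injective. Hence $A_1(\F_\ell)$ has no nonzero nilpotent elements.

\smallskip
\noindent\textbf{Step 3. Minkowski's theorem.}
The commutative ring $A_1(\Z)$ is free of rank $r$ over $\Z$, and its reduction modulo every prime is a product of finite fields. Its discriminant is therefore $\pm1$. It follows that $A_1(\Z)$ is a product of rings of integers of number fields of discriminant $\pm1$. By Minkowski's theorem the only such field is $\Q$, so $A_1(\Z)\cong\Z^r$ as a ring.

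In particular $a*a\equiv a$ modulo $2$ for every $a\in A_1(\Z)$. Let $a\in H^{2n}(M;\Z)$ be the class of a point. Then
\[
1=\int_Ma\equiv\int_Ma*a=\int_Ma\cup a=0\pmod 2,
\]
which is the desired contradiction.\qed

\section{Proofs of Theorems~\ref{thm:ex} and \ref{thm:main}}\label{sec:last}

\subsection{Proof of Theorem~\ref{thm:main}}
Every Hamiltonian diffeomorphism of $M$ has a fixed point \cite{Fl}. Suppose that one of them has exactly one periodic orbit. Case (b) then contradicts Theorem~\ref{thm:all}. It remains to show that, under this supposition, (a) implies (b).

For $D\in H^2(M;\Q)$, let $\partial_D$ be the vector field on $\Hom(\Gamma,\C^\times)$ with $\partial_D\rho(A)=\langle D,A\rangle\rho(A)$. The divisor axiom and the grading give
\[
\langle D,A\rangle\,(c_1*)_A=c_1(A)\,(D*)_A,\qquad [g,(D*)_A]=(1-c_1(A))\,(D*)_A .
\]
Summing over $A$ with the weights $\rho(A)$, we obtain
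\begin{equation}\label{e:flat}
\partial_DC=(D*)-[g,D*].
\end{equation}

Rational characters are Zariski dense. So by Theorem~\ref{thm:large}(i), $C$ is diagonalizable with constant multiplicities on a nonempty Zariski open set. Choose a rational $\rho$ in this set. Near $\rho$, the eigenvalues $\lambda$ and the projections $e_\lambda$ are holomorphic. Differentiating $Ce_\lambda=\lambda e_\lambda$ gives $e_\lambda(\partial_DC)e_\lambda=(\partial_D\lambda)e_\lambda$. Since $D*$ commutes with $e_\lambda$, equation \eqref{e:flat} shows that
\[
X=(D*)|_{V_\lambda}-\partial_D\lambda\quad\text{satisfies}\quad[\bar g,X]=X .
\]
Thus $X$ raises the eigenvalue of $\bar g$ by exactly one. By Theorem~\ref{thm:large}(ii) and (iii), $X=0$.

So every class of degree two acts by a scalar on each $V_\lambda$. By (a) and induction on the degree, these classes generate $A_\rho(\C)$. Hence this algebra is semisimple.\qed

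\subsection{Proof of Theorem~\ref{thm:ex}}
The integral cohomology of a toric manifold is torsion free and generated in degree two. For a Fano threefold $n=3$ is odd, and the hard Lefschetz theorem shows that $H^2$ generates $H^{ev}$ over $\Q$. In both cases Theorem~\ref{thm:main}(a) applies.\qed

\section{Concluding remarks}\label{sec:rem}

Suppose that a monotone manifold with torsion free cohomology violates Conjecture~\ref{conj}. Our results show that $N=1$ and that, for generic $\rho$, every class of degree two acts semisimply. The eigenvalues of $\bar g$ are integers. Nevertheless $A_\rho(\C)$ has a nonzero nilpotent element for every $\rho$. We know of no monotone manifold with all these properties, but we have not excluded one. Manifolds with $n$ even and with torsion in their cohomology are covered only by Theorem~\ref{thm:large}. Non-monotone manifolds are not treated here.

The hypothesis of a single orbit was used only to find an iterate that fixes all of the finitely many periodic points, with cappings of a common action and a common mean index. Theorems~\ref{thm:large} and \ref{thm:all} therefore hold under this weaker hypothesis.

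Finally, one may ask whether Arnol'd's original bound $n+1$ holds for periodic points. Our argument does not give this, because \eqref{e:ls} fails once the actions of the orbits are incommensurable.

\end{document}
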